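\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb, amsfonts, enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\rT}{{}^{\mathrm{t}}\hspace{-0.08em}}
\newcommand{\dia}[1]{\langle #1\rangle}
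\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\unr}{unr}

\begin{document}

\title[Siegel modular forms of odd degree and $U(p)$ congruences]{The absence of $U(p)$ congruences\\ for Siegel modular forms of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonzero Siegel modular form modulo a prime $p\ge7$, of odd degree $g\ge3$ and weight $k\le p$, has no $U(p)$ congruence, except possibly when $p=2k-g-2$. In degree one, $U(p)$ congruences correspond to nonordinary primes, and no such bound is expected. The proof shows that Fourier-Jacobi coefficients satisfy norm relations at Taylor-Wiles primes which cannot hold in the kernel of $U_p$.
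\end{abstract}
\maketitle

\section{Introduction and statement of main results}

An elliptic modular form $\sum c(n)q^n$ has a $U(p)$ congruence if $c(pn)\equiv0\pmod p$ for all $n$. For an eigenform of weight at least $2$, this says that $p$ is a nonordinary prime. Tate's theta cycles (see \S7 of \cite{Jo}) detect such primes, but they do not tell us how often these occur. One expects that Ramanujan's discriminant has infinitely many nonordinary primes, and only recently was it shown to have a positive proportion of ordinary ones \cite{Ord}. Choi, Choie, and Richter \cite{CCR} study $U(p)$ congruences of Siegel modular forms of degree $2$, and Raum and Richter \cite{RR} treat arbitrary degree. Their results rule out all large primes if the degree is even, but no prime if it is odd. In this paper, we rule out all large primes in every odd degree $g\ge3$.

We follow the notation of \cite{RR}. Let $\rmM^{(g)}_k(\ZZ_{(p)})$ be the module of Siegel modular forms
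\[
\Phi(Z)=\sum_{T\ge0}c(\Phi;T)\,e^{2\pi i\tr(TZ)}
\]
of weight $k$ for the full modular group $\Sp_g(\ZZ)$ with $p$-integral rational coefficients. Here $T$ runs over half-integral symmetric $g\times g$ matrices. Set
\[
\Phi\,|\,U(p):=\sum_{p\,\mid\,\det(2T)}c(\Phi;T)\,e^{2\pi i\tr(TZ)},
\qquad
\DD(\Phi):=\sum_T\det(T)\,c(\Phi;T)\,e^{2\pi i\tr(TZ)}.
\]
One says that $\Phi$ has a $U(p)$ congruence if $\Phi\,|\,U(p)\equiv0\pmod p$.

Suppose that $p\ge\max(k,g+3)$ and that $\Phi$ has a Fourier-Jacobi coefficient $\Phi_M\not\equiv0\pmod p$ with $p\nmid\det(2M)$. If $g$ is even and $k>\frac{g+4}2$, then Theorem~1.3 of \cite{RR} excludes a $U(p)$ congruence for $p>2k-g-3$. If $g$ is odd, it provides a criterion instead: the weight filtration of $\DD^{p+1-k+(g-1)/2}(\Phi)$ is $p+2+g-k$ if there is a congruence, and $2p+1+g-k$ if there is none. The reason for the difference is that the Fourier-Jacobi coefficients in odd degree are built from elliptic modular forms of integral weight. The problem then looks as hard as that of nonordinary primes. Our first main theorem shows that it has a uniform answer.

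\begin{theorem}\label{thm:main}
Let $g\ge3$ be odd, let $p\ge7$ be a prime, and assume that
\begin{equation}\label{eq:range}
k\le p+\tfrac{g-3}{2}\qquad\text{and}\qquad p\ne2k-g-2.
\end{equation}
If $\Phi\in\rmM^{(g)}_k(\ZZ_{(p)})$ and $\Phi\not\equiv0\pmod p$, then $\Phi\,|\,U(p)\not\equiv0\pmod p$.
\end{theorem}

In particular, a nonzero form of odd degree $g\ge3$ with integral coefficients has only finitely many $U(p)$ congruences. In the entire range $p\ge\max(k,g+3)$ of \cite{RR}, at most one prime remains. Thus odd degree is more rigid than even degree, where an interval of primes remains. Note that $\Phi$ need not be an eigenform. The bound on $k$ is close to optimal: for $g=7$ it reads $k\le p+2$, and the conclusion fails in weight $p+5$ for every $p\ge11$. We do not know whether the prime $2k-g-2$ is a true exception.

Theorem~\ref{thm:main} is a consequence of our second main theorem, which also excludes the weaker congruences where only the coefficients with $p^e\mid\det(2T)$ are required to vanish.

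\begin{theorem}\label{thm:valuations}
Let $g$, $p$, and $k$ be as in Theorem~\ref{thm:main}, with $k\ge\frac{g+3}2$. Let $\Phi\in\rmM^{(g)}_k(\ZZ_{(p)})$ satisfy $\DD(\Phi)\not\equiv0\pmod p$. Then for every $e\ge0$ there exists a positive definite $T$ such that
\[
\ord_p\det(2T)=e\qquad\text{and}\qquad c(\Phi;T)\not\equiv0\pmod p.
\]
\end{theorem}

The analogous statement is false for $g=1$ and for $g=2$ (see Section~\ref{sec:examples}).

Earlier work on Fourier coefficients modulo $p$, such as \cite{BD,CCR,DR,RR}, applies a result on elliptic modular forms or Jacobi forms to one Fourier-Jacobi coefficient at a time. This cannot give Theorem~\ref{thm:main}, since a single elliptic modular form may well be annihilated by $U_p$. We use relations between coefficients of different levels. Let $h$ be a theta component of a Fourier-Jacobi coefficient of $\Phi$. For suitable auxiliary primes $v\equiv1\pmod{p^n}$, we show that $h$, multiplied by Euler factors, is the trace of a form $f$ of higher level which inherits the congruence of $\Phi$. On the other hand, the congruence removes one parameter from the deformations at $p$ of the associated Galois representations. For Taylor-Wiles primes $v$, too few parameters remain, and the trace has to vanish. In degree one the Euler factors vanish as well. In degree $g\ge3$ we can choose $h$ to be ramified at a prime where $\Phi$ is not, and this allows us to make them invertible.

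The norm relations resemble those of an Euler system. We derive them from the Brauer homomorphism of Treumann and Venkatesh \cite{TV}. The count of parameters is that of Taylor and Wiles \cite{TW}, in the form due to Kisin \cite{Ki}, but we replace patching by the Brian\c{c}on-Skoda theorem. Norm relations at Taylor-Wiles primes were used by Kriz and Nordentoft \cite{KN} to prove the nonvanishing of twisted $L$-values.

Section~\ref{sec:elliptic} concerns elliptic modular forms. After the preparations in Sections~\ref{sec:ell-prelim}--\ref{sec:TW}, we prove the vanishing of traces in Section~\ref{sec:traces}. Section~\ref{sec:siegel} concerns Siegel modular forms. We fix notation in Section~\ref{sec:siegel-prelim}, establish the norm relations in Sections~\ref{sec:hecke} and~\ref{sec:norm}, and prove both main theorems in Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains examples.

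\section{Elliptic modular forms}\label{sec:elliptic}

\subsection{Preliminaries}\label{sec:ell-prelim}
Throughout, $p\ge7$ is a prime, $\FF$ is an algebraic closure of $\FF_p$, and $W$ is its ring of Witt vectors. We embed $\overline\QQ\subset\CC$ into an algebraic closure of $W[1/p]$. We write $G_\lambda\supset I_\lambda$ for decomposition and inertia groups at a prime $\lambda$, and $G_S$ for the Galois group of the maximal extension of $\QQ$ unramified outside $S$ and $\infty$. We identify Dirichlet characters with Galois characters. Ramification always refers to finite primes.

Let $L$ be prime to $p$. We write $\rmM_\kappa(L,W)$ for the $W$-span of the modular forms of weight $\kappa$ on $\Gamma_1(L)$ with coefficients in $\ZZ_{(p)}$, and $\rmM_\kappa(L,\FF)\subset\FF[[q]]$ for its reduction. The latter contains the reduction of every form with coefficients in $\ZZ_{(p)}[\zeta]$, where $\zeta$ is a root of unity of order prime to $p$. As usual,
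\[
U_b\sum c(i)q^i=\sum c(bi)q^i,\qquad V_b\sum c(i)q^i=\sum c(i)q^{bi}.
\]
Both spaces are stable under the diamond operators $\dia d$, under $U_\lambda$ for $\lambda\mid L$, and under $T_\lambda=U_\lambda+\lambda^{\kappa-1}V_\lambda\dia\lambda$ for $\lambda\nmid L$. If $\kappa\ge2$, then $T_p=U_p$ on $\rmM_\kappa(L,\FF)$. The main theorem of \cite{Ka} implies the following.
\begin{enumerate}[(A)]
\item If $0<\kappa<p$, then an element of $\rmM_\kappa(L,\FF)$ which is a power series in $q^p$ is constant. It is zero if $\kappa=1$.
\end{enumerate}

For the rest of Section~\ref{sec:elliptic} we assume that
\begin{equation}\label{eq:kappa}
2\le\kappa\le p-1\qquad\text{and}\qquad\kappa\ne\tfrac{p+3}2.
\end{equation}
Let $\TT(L)$ be the $W$-algebra of endomorphisms of $\rmM_\kappa(L,W)$ generated by the diamond operators and the $T_\lambda$ with $\lambda\nmid L$, including $T_p$. It is reduced, and finite and flat over $W$. We write $f_\fm$ for the component of a form $f$ at a maximal ideal $\fm$, and $\rb_\fm$ for the associated semisimple Galois representation over $\FF$. We call $\fm$ \emph{nonordinary} if $T_p\in\fm$. The eigenvalues of $T_p$ on Eisenstein series are units, so all eigenforms that belong to a nonordinary $\fm$ are cuspidal.

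Let $f$ be a cuspidal eigenform of weight $\kappa$ and level $L$ in characteristic zero, with character $\varepsilon$, eigenvalues $a_\lambda$, and $p$-adic Galois representation $\rho_f$. We need three known facts.
\begin{enumerate}[(A)]\setcounter{enumi}{1}
\item If $\fm$ is nonordinary, then $\rb_\fm|_{G_p}$ is irreducible, and the projective image of $I_p$ is cyclic of order $(p+1)/\gcd(p+1,\kappa-1)$. This is due to Fontaine (Theorem~2.6 of \cite{Ed}). By \eqref{eq:kappa}, the order is at least $3$.

\item Let $\lambda\mid L$. Suppose that $f$ is an eigenvector of $U_\lambda$ with nonzero eigenvalue, or that $\lambda^2\nmid L$ and $\varepsilon$ is ramified at $\lambda$. Then $\rho_f(\sigma)$ has the eigenvalues $1$ and $\varepsilon(\sigma)$ for all $\sigma\in I_\lambda$. Indeed, in both cases the newform attached to $f$ has a nontrivial Euler factor at $\lambda$, and \cite{Ca86} applies.

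\item There is a continuous representation $\cV_X:G_p\to\GL_2(\ZZ_p[[X]])$, depending only on $\kappa$, such that
\[
\rho_f|_{G_p}\cong\cV_{a_p/c}\otimes\unr(c)
\]
whenever $a_p$ is not a unit and $c^2=\varepsilon(p)$. Here $\unr(c)$ is the unramified character that sends $\Frob_p$ to $c$. Indeed, $\rho_f|_{G_p}$ is irreducible and crystalline, and it is determined by its Frobenius polynomial $Y^2-a_pY+\varepsilon(p)p^{\kappa-1}$ (see \cite{Scholl}). The family $\cV_X$ is provided by Fontaine-Laffaille theory \cite{FL}; see also \cite{BLZ}.
\end{enumerate}

\subsection{A lemma from commutative algebra}
A well-known consequence of the Brian\c{c}on-Skoda theorem is that $(y_1y_2y_3)^2\in(y_1^3,y_2^3,y_3^3)$ for any three power series in two variables. We need a version for singular rings in which the exponent does not depend on the elements.

\begin{lemma}\label{la:BS}
Let $r\ge2$, and let $R$ be a complete Noetherian local $\FF$-algebra with residue field $\FF$ and $\dim R<r$. There is a $t_0$ such that
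\begin{equation}\label{eq:BS}
(y_1\cdots y_r)^{t-1}\in(y_1^t,\dots,y_r^t)\qquad\text{for all }y_1,\dots,y_r\in R
\end{equation}
whenever $t\ge t_0$.
\end{lemma}
\begin{proof}
Write $y=y_1\cdots y_r$. If \eqref{eq:BS} holds for $t$, then multiplication by $y$ gives it for $t+1$. By Noetherian induction, we may assume that every proper quotient of $R$ satisfies \eqref{eq:BS} for some $t$. We claim that there are $c\ne0$ and $t_2$ such that
\begin{equation}\label{eq:BS-c}
c\,y^{t_2-1}\in(y_1^{t_2},\dots,y_r^{t_2})\qquad\text{for all }y_1,\dots,y_r\in R.
\end{equation}
If $cc'=0$ with $c,c'\ne0$, this follows from \eqref{eq:BS} for $R/(c')$. If $R$ is a domain, let $c$ be a test element, so that $cJ^*\subseteq J$ for every ideal $J$ with tight closure $J^*$ (Theorem~6.1 of \cite{HH94}). Take $t_2=r$. We may assume that the $y_i$ are nonzero nonunits. The ideal $I=(y_1^r,\dots,y_r^r)$ has a reduction $J$ with $d=\dim R$ generators. Since $(y^{r-1})^r\in I^{r(r-1)}$, the element $y^{r-1}$ is integral over $I^{r-1}$, and hence over $J^d$. By the Brian\c{c}on-Skoda theorem (Theorem~5.4 of \cite{HH90}), the integral closure of $J^d$ lies in $J^*$. This proves \eqref{eq:BS-c}.

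Now let $t_1$ be an exponent for $R/(c)$, and write $y^{t_1-1}=\sum a_iy_i^{t_1}+bc$. Multiply by $y^{t_1(t_2-1)}$ and apply \eqref{eq:BS-c} to the elements $y_i^{t_1}$. We obtain \eqref{eq:BS} with $t=t_1t_2$.
\end{proof}

\subsection{Taylor-Wiles primes}\label{sec:TW}
Fix a level $L_0$ prime to $p$, and let $S$ be the set of primes dividing $pL_0$. We call a maximal ideal $\fm$ of $\TT(L_0)$ \emph{admissible} if it is nonordinary and the projective representation attached to $\rb_\fm$ is ramified at some prime other than $p$. Fix such an $\fm$, and set
\[
\rb:=\rb_\fm,\qquad\fg:=(\ad^0\rb)(1),\qquad s:=\dim H^1(G_S,\fg).
\]

\begin{definition}
A Taylor-Wiles set of depth $n\ge1$ is a set $Q$ of $s$ primes $v\notin S$ with the following properties. Every $v$ is congruent to $1$ modulo $p^n$, the eigenvalues $\alpha_v,\beta_v$ of $\rb(\Frob_v)$ are distinct, and the map $H^1(G_S,\fg)\to\bigoplus_{v\in Q}H^1(G_v,\fg)$ is injective.
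\end{definition}

\begin{lemma}\label{la:TW}
Let $E/\QQ$ be a finite Galois extension which is unramified outside $p$. Let $\chi$ be a real Dirichlet character modulo $L_0$ with $\chi(p)=1$. Then $\fg$ has no nonzero Galois invariants, and for every $n$ there is a Taylor-Wiles set of depth $n$ whose elements $v$ split completely in $E$ and satisfy $\chi(v)=1$.
\end{lemma}
\begin{proof}
We may assume that $E$ contains the $p^n$-th roots of unity. Let $G_E$ be its absolute Galois group, and let $H=G_E\cap\ker\chi$. We first show that $\rb|_H$ is irreducible.

Suppose that one of the normal subgroups $G_E$ and $H$ acts reducibly, but not by scalars. By Clifford's theorem, $\rb$ is then induced from the kernel of a quadratic character $\psi$ which is trivial on $H$. This character factors through the projective image of $\rb$, and all elements outside its kernel have projective order $2$. By (B), $\psi$ is unramified at $p$. Moreover $\psi(p)=-1$, since $\rb|_{G_p}$ is irreducible. On the other hand, one of $\psi$ and $\psi\chi$ is trivial on $G_E$. It is then unramified everywhere, hence trivial. Thus $\psi=\chi$, which contradicts $\chi(p)=1$.

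So both groups act irreducibly or by scalars. The group $G_E$ does not act by scalars, because $\fm$ is admissible. Hence it acts irreducibly, and its subgroup $H$ of index at most $2$ cannot act by scalars. We conclude that $\rb|_H$ is irreducible and that $\fg^H=0$.

The rest is the usual argument. Let $H_0$ be the kernel of the action of $H$ on $\fg$. By Dickson's classification, $H/H_0$ has order prime to $p$, or it is conjugate to $\mathrm{PSL}_2$ or $\mathrm{PGL}_2$ of a finite field of characteristic $p\ge7$. In either case $H^1(H/H_0,\fg)=0$ (Lemma~2.48 of \cite{DDT}). Moreover, the scalars and the $\rb(\sigma)$ with $\sigma\in H$ and distinct eigenvalues span the algebra of $2\times2$ matrices. This is Burnside's theorem in the first case, and it follows from the irreducibility of $\ad^0$ in the second.

Let $c$ be a cocycle with nonzero class in $H^1(G_S,\fg)$. By inflation and restriction, $c(\tau)\ne0$ for some $\tau\in H_0$. Choose $\sigma\in H$ such that $\rb(\sigma)$ has distinct eigenvalues and $\tr(c(\tau)\rb(\sigma))\ne0$. Then $c(\tau)\notin(\sigma-1)\fg$. As $c(\tau\sigma)=c(\tau)+c(\sigma)$, we may replace $\sigma$ by $\tau\sigma$, if necessary, to achieve $c(\sigma)\notin(\sigma-1)\fg$. Chebotarev's theorem gives a prime $v\notin S$ with $\Frob_v\in H$, such that $\rb(\Frob_v)$ has distinct eigenvalues and the class of $c$ is nonzero on $G_v$. The unramified classes in $H^1(G_v,\fg)$ form a line, so $s$ such steps produce $Q$.
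\end{proof}

\subsection{Traces of forms in the kernel of $U_p$}\label{sec:traces}
Let $Q$ be a finite set of primes $v\equiv1\pmod{p^n}$ outside $S$. Let $B$ be a positive integer whose prime divisors are exactly the elements of $Q$, and set $L=L_0B^4$. Write $\Delta_v$ for the subgroup of order $p^n$ of $\ZZ_v^\times$. We view $\Delta:=\prod_{v\in Q}\Delta_v$ as a group of residue classes modulo $L$ which are congruent to $1$ modulo $L_0$, and we set
\[
N_\Delta:=\sum_{d\in\Delta}\dia d\in\TT(L).
\]
If $Q$ is a Taylor-Wiles set, let $\fn$ be the maximal ideal of $\TT(L)[U_v:v\in Q]$ with the eigenvalues of $\fm$ and with $U_v-\alpha_v\in\fn$. Formula~\eqref{eq:stabilization} below shows that these eigenvalues occur.

\begin{proposition}\label{prop:trace}
Let $e\ge1$. If $n$ is sufficiently large in terms of $L_0$, $\fm$, and $e$, then the following holds for all Taylor-Wiles sets $Q$ of depth $n$ and all $B$. If $f\in\rmM_\kappa(L,\FF)_\fn$ and $U_p^ef=0$, then $N_\Delta f=0$.
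\end{proposition}
\begin{proof}
Let $\TT$ be the image of $\TT(L)$ in the endomorphisms of $\rmM_\kappa(L,W)_\fn$. It is local, reduced, and flat over $W$. It suffices to show that $N_\Delta$ vanishes in the Artinian ring
\[
A:=\TT/(p,T_p^e).
\]
Since $\rb$ is irreducible, there is a representation $\rho:G_{S\cup Q}\to\GL_2(\TT)$ with $\tr\rho(\Frob_\lambda)=T_\lambda$ and $\det\rho(\Frob_\lambda)=\lambda^{\kappa-1}\dia\lambda$ (see \cite{Ca94}). Let $\varepsilon_0$ be the Teichm\"uller lift of the residual diamond character. Let $\eta$ be the $\TT$-valued character of $p$-power order with $\eta^2\dia{\,\cdot\,}=\varepsilon_0$, and put $\rho'=\rho\otimes\eta$. Over $A$, this is a deformation of $\rb$ with determinant $\det\rb$.

\emph{Step 1: the global deformation ring.} We take all deformation rings over $\FF$ and with fixed determinant. Let $R$ be the universal deformation ring of $\rb$ as a representation of $G_{S\cup Q}$. Adding framings at the primes in $S$ gives
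\[
R^\square\cong R[[z_1,\dots,z_j]],\qquad j=4|S|-1.
\]
Let $R_\lambda$ be the universal lifting ring of $\rb|_{G_\lambda}$. For $\lambda\ne p$ it has dimension $3$. (Theorem~2.5 of \cite{Sh} gives dimension $4$ before the determinant is fixed.) By Lemma~3.2.2 and the proof of Proposition~3.2.5 of \cite{Ki} (see also \S3 of \cite{Gee}), $R^\square$ is topologically generated over $\widehat\bigotimes_{\lambda\in S}R_\lambda$ by
\[
(|S|-1)-1+s
\]
elements. In this count, the framings contribute $|S|-1$, the real place contributes $-1$, and each $v\in Q$ contributes $1$. The dual Selmer group vanishes because $Q$ is a Taylor-Wiles set. The representation $\rho'$ defines a map $R^\square\to A[[z]]:=A[[z_1,\dots,z_j]]$.

\emph{Step 2: the prime $p$.} Fix $c\in W$ with $c^2=\varepsilon_0(p)$, and let $a=T_p\,\eta(\Frob_p)/c\in\TT$. By (D), the representations $\rho'|_{G_p}$ and $\cV_a\otimes\unr(c)$ have the same trace at every point of $\TT$ in characteristic zero, and hence over $\TT$. They are residually irreducible by (B). Therefore they are isomorphic (Th\'eor\`eme~1 of \cite{Ca94}).

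Choose a basis in which $\cV_X\otimes\unr(c)$ reduces to $\rb|_{G_p}$. The lift of $\rb|_{G_p}$ defined by $R_p\to A[[z]]$ is then the conjugate of $\cV_a\otimes\unr(c)$ by a residually scalar matrix. After scaling, this matrix is $\left(\begin{smallmatrix}1&w_1\\w_2&1+w_3\end{smallmatrix}\right)$ with $w_i$ in the maximal ideal. Since $a^e=0$ in $A$, the map $R_p\to A[[z]]$ factors through
\[
R_p':=\FF[[X,w_1,w_2,w_3]]/(X^e),
\]
which has dimension $3$. Consider
\[
R_\infty:=\Big(R_p'\,\widehat\otimes\,\widehat\bigotimes_{\lambda\in S\setminus\{p\}}R_\lambda\Big)[[x_1,\dots,x_{s+|S|-2}]].
\]
This ring does not depend on $n$, $Q$, or $B$, and
\[
\dim R_\infty=3|S|+s+|S|-2=s+j-1.
\]
We have found a homomorphism $R_\infty\to A[[z]]$ whose image contains that of $R^\square$.

\emph{Step 3: the primes in $Q$.} For $v\in Q$, choose $\sigma_v\in I_v$ which maps to a generator $d_v$ of $\Delta_v$ under the $v$-adic cyclotomic character. Put $u_v=\eta(\sigma_v)^{-1}$, so that $u_v^2=\dia{d_v}$ and $u_v^{p^n}=1$. The operator $U_v$ is invertible on $\rmM_\kappa(L,W)_\fn$. Hence (C) gives $\tr\rho(\sigma_v)=1+u_v^2$, and the element
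\[
y_v:=\tr\rho'(\sigma_v)-2=u_v^{-1}(u_v-1)^2\in A
\]
lies in the image of $R$. Let $t=\frac{p^n+1}2$. Then $y_v^t=0$, and
\[
\sum_{d\in\Delta_v}\dia d=\sum_{i=0}^{p^n-1}u_v^i=(u_v-1)^{p^n-1}=(u_vy_v)^{t-1}\qquad\text{in }A.
\]
Choose $n$ so large that Lemma~\ref{la:BS} applies to $R_\infty$ with $r=s+j$ and this $t$. Apply it to preimages of the $y_v$ and the $z_i$. We find
\[
\prod_{v\in Q}y_v^{t-1}\cdot(z_1\cdots z_j)^{t-1}\in(z_1^t,\dots,z_j^t)\,A[[z]].
\]
Comparing coefficients of $(z_1\cdots z_j)^{t-1}$ gives $\prod_vy_v^{t-1}=0$. Thus $N_\Delta=0$ in $A$.
\end{proof}

The next theorem is the main result of this section.

\begin{theorem}\label{thm:elliptic}
Let $\fm$ be an admissible maximal ideal of $\TT(L_0)$, let $E$ and $\chi$ be as in Lemma~\ref{la:TW}, and let $e\ge1$. There exist $n\ge1$ and a finite set $Q$ of primes $v\nmid L_0$, with $v\equiv1\pmod{p^n}$, $\chi(v)=1$, and $v$ completely split in $E$, which have the following property.

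Let $m\ge1$, and let $B$ as above be divisible by $\prod_{v\in Q}v^m$. Suppose that $h\in\rmM_\kappa(L_0,\FF)$ and $f\in\rmM_\kappa(L_0B^4,\FF)$ satisfy
\begin{equation}\label{eq:norm}
N_\Delta f=V_{B^2}\prod_{v\in Q}\big(V_v^2\dia v-1\big)^m\,h,
\end{equation}
where the operators $\dia v$ act at level $L_0$. If $U_p^ef$ is constant, then $h_\fm=0$.
\end{theorem}
\begin{proof}
Choose $n$ by Proposition~\ref{prop:trace} and then $Q$ by Lemma~\ref{la:TW}. We have $(T_p-1)T_p^ef=0$, so $U_p^ef_\fn=0$. Hence the $\fn$-component of \eqref{eq:norm} vanishes. Apply $U_{B^2}\prod_vU_v^{2m}$ and use $U_vV_v=1$ to find
\[
\prod_{v\in Q}\big(\dia v-U_v^2\big)^m\,h_\fn=0.
\]
Here $\dia v$ is the diamond operator of the class that is $v$ modulo $L_0$ and $1$ modulo $B^4$. Modulo $\fn$, the operator $\dia v-U_v^2$ equals $\alpha_v\beta_v-\alpha_v^2\ne0$. Thus $h_\fn=0$.

By Chebotarev's theorem, the eigenvalues of the $T_v$ are determined by the remaining ones, so only $h_\fm$ contributes to $h_\fn$. On $\rmM_\kappa(L_0,\FF)_\fm$, Hensel's lemma gives a factorization $Y^2-T_vY+\dia v=(Y-\widetilde\alpha_v)(Y-\widetilde\beta_v)$ with Hecke operators $\widetilde\alpha_v,\widetilde\beta_v$ that lift $\alpha_v,\beta_v$. On this space we have
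\[
U_v(1-V_v\widetilde\beta_v)=(1-V_v\widetilde\beta_v)\widetilde\alpha_v,
\qquad
\widetilde\alpha_v-\widetilde\beta_v=(1-V_v\widetilde\beta_v)\widetilde\alpha_v-(1-V_v\widetilde\alpha_v)\widetilde\beta_v,
\]
and the first identity also holds with $\widetilde\alpha_v$ and $\widetilde\beta_v$ interchanged. It follows that
\begin{equation}\label{eq:stabilization}
h_\fn=\prod_{v\in Q}(1-V_v\widetilde\beta_v)\,h',\qquad\text{where}\quad h'=\prod_{v\in Q}\frac{\widetilde\alpha_v}{\widetilde\alpha_v-\widetilde\beta_v}\,h_\fm.
\end{equation}
If $h_\fm\ne0$, then $h'$ is nonzero and has no constant term. Its leading term is then also the leading term of $h_\fn$, which is impossible.
\end{proof}

\section{Siegel modular forms}\label{sec:siegel}

\subsection{Preliminaries}\label{sec:siegel-prelim}
Let $g\ge3$ be odd and $\Phi\in\rmM^{(g)}_k(\ZZ_{(p)})$. We write $\mathbf e(x)=e^{2\pi ix}$ and
\[
l:=g-1,\qquad\kappa:=k-\tfrac l2\in\ZZ.
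\]
The assumptions on $k$ in Theorem~\ref{thm:valuations} are equivalent to \eqref{eq:kappa}.

Let $M$ be a positive definite half-integral $l\times l$ matrix. Let $N$ be the level of $2M$, that is, the least positive integer such that $N(2M)^{-1}$ is integral with even diagonal. It has the same prime divisors as $\det(2M)$. The Kronecker symbol
\[
\chi:=\Big(\frac{(-1)^{l/2}\det(2M)}{\cdot}\Big)
\]
is a character modulo $N$. For $\delta\in\QQ$ and $r\in\QQ^l$, set
\[
T(\delta,r):=\begin{pmatrix}\delta+\frac14M^{-1}[r]&\frac12\rT r\\ \frac12r&M\end{pmatrix},
\]
where $X[Y]=\rT YXY$. This matrix has determinant $\delta\det(M)$. The Fourier-Jacobi coefficient of $\Phi$ of index $M$ has the theta decomposition (see \S3 of \cite{Zi})
\[
\Phi_M(\tau,z)=\sum_{\mu\in\ZZ^l/2M\ZZ^l}h_\mu(\tau)\,\theta_{M,\mu}(\tau,z),
\qquad
h_\mu(\tau)=\sum_{\delta\ge0}c\big(\Phi;T(\delta,\mu)\big)\,\mathbf e(\delta\tau),
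\]
where $\theta_{M,\mu}=\sum_{r\in\mu+2M\ZZ^l}\mathbf e\big(\frac14M^{-1}[r]\tau+\rT rz\big)$. The $\theta_{M,\mu}$ are linearly independent functions of $z$, and $\SL_2(\ZZ)$ acts on their span by the Weil representation. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$ one has (see \S4 of \cite{Sche})
\begin{equation}\label{eq:theta}
\theta_{M,\mu}\big|_{l/2,M}\,\gamma=\chi(d)\,\mathbf e\big(\tfrac{ab}4M^{-1}[\mu]\big)\,\theta_{M,a\mu}.
\end{equation}
Hence
\begin{equation}\label{eq:components}
h_\mu\big|_\kappa\gamma=\chi(d)\,\mathbf e\big(-\tfrac{ab}4M^{-1}[\mu]\big)\,h_{a\mu}.
\end{equation}
In particular, $h_\mu(N\tau)$ is a modular form of weight $\kappa$ on $\Gamma_1(N^2)$, and
\begin{equation}\label{eq:diamond}
\dia d\,h_\mu(N\tau)=\chi(d)\,h_{d^{-1}\mu}(N\tau).
\end{equation}

\subsection{Hecke operators modulo $p$}\label{sec:hecke}
For a prime $v\ne p$, let $X_v=\Sp_g(\ZZ_v)\backslash\Sp_g(\QQ_v)$. This is the set of self-dual lattices in $\QQ_v^{2g}$. We write $[1]$ for its base point. The Hecke algebra $\cH_v^{(g)}$ is the commutative algebra of $\Sp_g(\QQ_v)$-equivariant endomorphisms of $\FF_p[X_v]$. The degree of $\cT\in\cH_v^{(g)}$ is the sum of the coefficients of $\cT[1]$.

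For a finite set $Q$ of primes different from $p$, strong approximation gives
\[
X_Q:=\Sp_g(\ZZ)\backslash\Sp_g(\ZZ[1/Q])=\prod_{v\in Q}X_v.
\]
The weight $k$ slash action defines a Siegel modular form $\Phi|\xi$ of some level for every $\xi\in\ZZ[X_Q]$. Every coset in $X_Q$ has a representative $\gamma$ that acts by $Z\mapsto AZ\,\rT A+C$, with $A\in\GL_g(\ZZ[1/Q])$ and $C$ symmetric over $\ZZ[1/Q]$. Then
\begin{equation}\label{eq:slash}
\Phi|\gamma=\det(A)^k\sum_Tc(\Phi;T)\,\mathbf e(\tr(TC))\,\mathbf e\big(\tr(T[A]Z)\big).
\end{equation}
Thus the coefficients of $\Phi|\xi$ lie in $\ZZ_{(p)}[\zeta]$ for a root of unity $\zeta$ of order prime to $p$. Note that $T\mapsto T[A]$ preserves $\ord_p\det(2T)$. The algebra $\cH_v^{(g)}$ acts on the reduction $\rmM^{(g)}_k(\FF_p)$ of $\rmM^{(g)}_k(\ZZ_{(p)})$, and $\Phi|(\cT\xi)\equiv(\Phi|\cT)|\xi\pmod p$.

We use the following theorem (Corollary~8.2.19 of \cite{CL}; see also \S5.1 of \cite{Scholze}). To every cuspidal eigenform of degree $j$, level one, and weight $k>j$ there is attached a continuous $p$-adic Galois representation of dimension $2j+1$, which is unramified outside $p$. Its eigenvalues at $\Frob_v$ are the Satake parameters $1,x_1^{\pm1},\dots,x_j^{\pm1}$ of the standard $L$-function. This theorem rests on Arthur's classification (for the fundamental lemma required there, see \cite{HD}). It enters only through the next lemma.

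\begin{lemma}\label{la:field}
There is a finite Galois extension $E/\QQ$, unramified outside $p$ and containing the $p$-th roots of unity, with the following property. If $v$ splits completely in $E$, then $\cT-\deg\cT$ is nilpotent on $\rmM^{(g)}_k(\FF_p)$ for all $\cT\in\cH_v^{(g)}$.
\end{lemma}
\begin{proof}
We first raise the weight, following the idea of \cite{BN}. Gluing four copies of the root lattice $A_{p-1}$ along a self-dual code in $\FF_p^4$ gives an even unimodular lattice. It has an automorphism of order $p$ without nonzero fixed vectors. Its theta series of degree $g$ therefore has weight $2(p-1)$ and is congruent to $1$ modulo $p$. By \eqref{eq:slash}, multiplication by this series commutes with $\cH_v^{(g)}$. So we may assume that $k>2g$.

By the commutation relation between the Hecke operators and Siegel's operator (Chapter~IV of \cite{Fr}), each system of eigenvalues in weight $k$ comes from a cuspidal eigenform of some degree $0\le j\le g$. Its Satake parameters are those of that cusp form, together with $v^{\pm(k-i)}$ for $j<i\le g$. Let $E$ be generated by the $p$-th roots of unity and the fields cut out by the reductions of the finitely many associated Galois representations.

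If $v$ splits completely in $E$, then $v$ and all Satake parameters at $v$ reduce to $1$ in $\FF$. The eigenvalue of a double coset is a Laurent polynomial in $x_1,\dots,x_g$ over $\ZZ[1/v]$, whose value at $x_i=v^i$ is the degree. Hence every eigenvalue reduces to the degree.
\end{proof}

Set $D(y):=\diag(y,1,\dots,1,y^{-1},1,\dots,1)\in\Sp_g$. The proof of the following proposition uses the Brauer homomorphism of \cite{TV}, which we construct directly in our case.

\begin{proposition}\label{prop:smith}
Let $n\ge1$, and let $Q$ be a finite set of primes $v\equiv1\pmod{p^n}$ that split completely in $E$. Let $\Delta=\prod_v\Delta_v$ be as in Section~\ref{sec:traces}. Then there are $m\ge1$ and $\xi\in\ZZ[X_Q]$ such that
\begin{equation}\label{eq:smith}
\sum_{d\in\Delta}\Phi\big|\big(\xi D(d)\big)\equiv\Phi\Big|\prod_{v\in Q}\big(D(v)-1\big)^m\pmod p.
\end{equation}
\end{proposition}
\begin{proof}
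Fix $v\in Q$, let $\Delta_v$ act on $X_v$ through $D$, and put $N_v=\sum_{d\in\Delta_v}D(d)$. If $1\ne d\in\Delta_v$, then $d$, $d^{-1}$, and $1$ are distinct modulo $v$. A lattice is therefore fixed by $D(d)$ if and only if it is the sum of its intersections with the three eigenspaces. Hence the set of fixed points is
\[
X_v^0=\big(\ZZ_v^\times\backslash\QQ_v^\times\big)\times\big(\Sp_{g-1}(\ZZ_v)\backslash\Sp_{g-1}(\QQ_v)\big),
\]
and $\Delta_v$ acts freely on its complement. It follows that
\begin{equation}\label{eq:tate}
\FF_p[X_v]^{\Delta_v}\big/\,\FF_p[X_v]N_v\cong\FF_p[X_v^0].
\end{equation}
The action of $\cH_v^{(g)}$ on the left hand side commutes with $\QQ_v^\times\times\Sp_{g-1}(\QQ_v)$. We obtain a ring homomorphism
\[
\cH_v^{(g)}\longrightarrow\FF_p[x_1^{\pm1}]\otimes\cH_v^{(g-1)},
\]
where $x_1$ is translation by $D(v)$. It restricts $\cT[1]$ to $X_v^0$. It preserves degrees, since the discarded orbits have length $p^n$.

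Iterating gives a homomorphism $\cH_v^{(g)}\to\FF_p[x_1^{\pm1},\dots,x_g^{\pm1}]$, which restricts a double coset to the diagonal matrices. By the elementary divisor theorem, the double cosets map bijectively to the sums over the Weyl group orbits of monomials. So this homomorphism identifies $\cH_v^{(g)}$ with the Weyl group invariants, and the same is true in degree $g-1$. Consequently,
\[
P(Y):=\prod_{i=1}^g(Y-x_i)(Y-x_i^{-1})
\]
has coefficients in $\cH_v^{(g)}$, and $P(D(v))$ annihilates \eqref{eq:tate}. Applying the degree to the coefficients of $P$ yields $(Y-1)^{2g}$.

Let $\fa_v\subset\cH_v^{(g)}$ be the annihilator of $\rmM^{(g)}_k(\FF_p)$. By Lemma~\ref{la:field}, $P(Y)-(Y-1)^{2g}$ is nilpotent modulo $\fa_v$. Thus $(Y-1)^m$ lies in the ideal generated by $P$ and $\fa_v$ for all large $m$. The base point is fixed by $\Delta_v$, and so
\[
[1]\big(D(v)-1\big)^m\in\FF_p[X_v]N_v+\fa_v\FF_p[X_v].
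\]
Take the tensor product of these relations over $v\in Q$ and apply it to $\Phi$. The terms that involve some $\fa_v$ vanish modulo $p$, and \eqref{eq:smith} follows.
\end{proof}

\subsection{Norm relations for Fourier-Jacobi coefficients}\label{sec:norm}
We now take theta components of \eqref{eq:smith}.

\begin{proposition}\label{prop:norm}
Assume that $p\nmid N$. Let $\mu\in\ZZ^l$, and let $h\in\rmM_\kappa(N^2,\FF)$ be the reduction of $h_\mu(N\tau)$. Let $Q$ be as in Proposition~\ref{prop:smith}, with $v\nmid N$ and $\chi(v)=1$ for all $v\in Q$. Then there are $m$ and $B$ as in Theorem~\ref{thm:elliptic} and a form $f=\sum c(f;i)q^i\in\rmM_\kappa(N^2B^4,\FF)$ with the following properties.
\begin{enumerate}[(i)]
\item The norm relation \eqref{eq:norm} holds with $L_0=N^2$.
\item If $c(\Phi;T)\equiv0\pmod p$ whenever $\ord_p\det(2T)=e$, then $c(f;i)=0$ whenever $\ord_pi=e$.
\end{enumerate}
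\end{proposition}
\begin{proof}
Take $m$ and $\xi$ from Proposition~\ref{prop:smith}. Choose $B$, divisible by $\prod_vv^m$, such that the principal congruence subgroup of level $B$ in $\prod_v\Sp_g(\ZZ_v)$ fixes $\xi$. Changing $\mu$ modulo $N$ does not affect $h_\mu$, so we may assume that $\mu\in B\ZZ^l$. For any Fourier series $\Psi$, set
\[
H(\Psi):=\sum_\delta c\big(\Psi;T(\delta,\mu)\big)\,q^{NB^2\delta}.
\]

Let $\Psi$ be a Siegel modular form of weight $k$ for the principal congruence subgroup of level $B$. The function $\Psi_M(\tau,Bz)$ satisfies the elliptic transformation law of index $B^2M$ for the full lattice. Hence it has a theta decomposition $\sum_\nu h^\Psi_\nu\,\theta_{B^2M,\nu}$, and $H(\Psi)=h^\Psi_{B\mu}(NB^2\tau)$. Embed $\SL_2$ into $\Sp_g$ so that it acts on $\tau$. Then $(\Psi|\gamma)_M=\Psi_M|\gamma$ for $\gamma\in\SL_2(\ZZ)$. Thus $h_\nu^\Psi|_\kappa\gamma$ is a linear combination of the components of $\Psi|\gamma$, and it is bounded at infinity.

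The level of $2B^2M$ is $NB^2$. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $b\equiv c\equiv0\pmod{NB^2}$ and $d\equiv1\pmod N$, then \eqref{eq:theta} gives
\[
h^\Psi_{B\mu}\big|_\kappa\gamma=h^{\Psi|\gamma}_{aB\mu}=h^{\Psi|\gamma}_{B\mu},
\]
because $(a-1)B\mu\in NB^2\ZZ^l\subseteq2B^2M\ZZ^l$. We conclude that $H(\Psi)$ is a modular form of weight $\kappa$ on $\Gamma_1(N^2B^4)$, and that
\[
\dia d\,H(\Phi|\xi)=H\big(\Phi|(\xi D(d^{-1}))\big)\qquad\text{for }d\in\Delta.
\]
Let $f$ be the reduction of $H(\Phi|\xi)$. Then $H$ maps the left hand side of \eqref{eq:smith} to $N_\Delta f$.

For the right hand side, let $b$ be a positive divisor of $B$. If $A=\diag(b,1,\dots,1)$, then $T(\delta,r)[A]=T(b^2\delta,br)$. Hence \eqref{eq:slash} and \eqref{eq:diamond} show that
\[
H\big(\Phi|D(b)\big)=b^k\,h_{\mu/b}(NB^2b^2\tau)=b^k\chi(b)\,V_{B^2}V_b^2\dia b\,h_\mu(N\tau).
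\]
Since $b\equiv1\pmod p$ and $\chi(b)=1$, we obtain (i).

For (ii), note that $NB^2\delta$ and $\det(2T(\delta,\mu))$ have the same $p$-adic valuation, and use \eqref{eq:slash}.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}
It remains to choose the index. Here we use that $g>1$.

\begin{lemma}\label{la:index}
Suppose that $\DD(\Phi)\not\equiv0\pmod p$.
\begin{enumerate}[(i)]
\item There are $M$ and $\mu$ such that $p\nmid N$, $\chi(p)=1$, and the reduction $h$ of $h_\mu(N\tau)$ is not constant. In particular, $\kappa\ge1$.
\item If \eqref{eq:kappa} holds, then we can choose them such that, in addition, every nonordinary maximal ideal $\fm$ of $\TT(N^2)$ with $h_\fm\ne0$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $T$ with $p\nmid\det(2T)$ and $c(\Phi;T)\not\equiv0\pmod p$. For $U\in\SL_g(\ZZ)$ we have $c(\Phi;T[U])=c(\Phi;T)$. If $M$ is the lower right $l\times l$ block of $T[U]$, then $\det(2M)$ is the value of the adjugate form of $2T$ at the first row of $U^{-1}$. This form is nondegenerate modulo $p$ and has at least two variables, so it represents every residue. Hence a congruence condition on $U$ modulo $p$ ensures that $(-1)^{l/2}\det(2M)\equiv1\pmod p$. Writing $T[U]=T(\delta,\mu)$ gives (i).

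For (ii), we first introduce a new prime into the determinant by an argument of Serre \cite{Se}. Apply Chebotarev's theorem to the Galois representations of all eigenforms of weight $\kappa$ and level $N^2$, modulo a high power of $p$. This gives infinitely many primes $\ell$ with $T_\ell-2\in p\,\TT(N^2)$. Choose one that does not divide $2pN$, $\det(2T)$, or the integer $N\delta$. Then $c(h;\ell N\delta)=2c(h;N\delta)\ne0$. Thus $T':=T(\ell\delta,\mu)$ satisfies
\[
c(\Phi;T')\not\equiv0\pmod p,\qquad p\nmid\det(2T'),\qquad\ord_\ell\det(2T')=1.
\]

Repeat the construction of (i) with $T'$ in place of $T$, and write $M$, $N$, $\chi$, $\mu$, and $h$ for the new data. This time we also require that $T'[U]$ is diagonal modulo $\ell^2$ and that its first entry is a unit. Such a $U$ exists, because $\SL_g(\ZZ)\to\SL_g(\ZZ/p\ell^2\ZZ)$ is surjective. Then $\ord_\ell\det(2M)=1$ and $\mu\in2M\ZZ_\ell^l$. We can write $N=\ell N_1$ with $\ell\nmid N_1$, and $\frac14N_1M^{-1}[\mu]$ is an integer. By \eqref{eq:components}, $h_\mu(N_1\tau)$ has level $\ell N_1^2$, and
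\[
\dia d\,h_\mu(N_1\tau)=\big(\tfrac d\ell\big)\,h_\mu(N_1\tau)\qquad\text{for }d\equiv1\pmod{N_1^2},\ \ell\nmid d.
\]

The form $h$ arises from $h_\mu(N_1\tau)$ by applying $V_\ell$. So if $\fm$ is nonordinary and $h_\fm\ne0$, then the eigenvalues of $\fm$ lift to those of a cuspidal eigenform of level $\ell N_1^2$. The $\ell$-part of its character reduces to $\big(\frac\cdot\ell\big)$. By (C), some element of $I_\ell$ has the eigenvalues $1$ and $-1$ in $\rb_\fm$. Hence $\fm$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valuations}]
The case $e=0$ is the hypothesis. Let $e\ge1$, and suppose that $c(\Phi;T)\equiv0\pmod p$ whenever $\ord_p\det(2T)=e$. Choose $M$ and $\mu$ as in Lemma~\ref{la:index}(ii). The form $T_p^eh=U_p^eh$ is a power series in $q^p$, so it is constant by (A). Hence $(T_p-1)T_p^eh=0$, and $h-T_p^eh$ is annihilated by $T_p^e$. This difference is nonzero, since $h$ is not constant. Therefore $h_\fm\ne0$ for some nonordinary maximal ideal $\fm$ of $\TT(N^2)$, and $\fm$ is admissible.

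Apply Theorem~\ref{thm:elliptic} with $L_0=N^2$, with our $\fm$, $\chi$, and $e$, and with the field $E$ of Lemma~\ref{la:field}. For the resulting $n$ and $Q$, Proposition~\ref{prop:norm} provides a form $f$ that satisfies \eqref{eq:norm}. By part (ii) of that proposition, $U_p^ef$ is a power series in $q^p$, hence constant by (A). Theorem~\ref{thm:elliptic} now gives $h_\fm=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Phi\not\equiv0$ and $\Phi\,|\,U(p)\equiv0\pmod p$. Then $\DD(\Phi)\not\equiv0\pmod p$. By Lemma~\ref{la:index}(i), we have $\kappa\ge1$, and there is a nonzero $h\in\rmM_\kappa(N^2,\FF)$ with $U_ph=0$. If $\kappa=1$, then $T_ph=V_p\dia ph$ is a nonzero power series in $q^p$, contrary to (A). If $\kappa\ge2$, then Theorem~\ref{thm:valuations} with $e=1$ gives a contradiction.
\end{proof}

\subsection{Examples}\label{sec:examples}
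We close with one application and with examples that show the limits of our theorems.

Let $F_{12}$ be the cusp form of degree $3$ and weight $12$, normalized to have coprime integral coefficients. Theorem~\ref{thm:main} shows, without any computation of coefficients, that $F_{12}$ has no $U(p)$ congruence for $p\ge13$, $p\ne19$. The cusp form of degree $1$ and the same weight has a $U(2411)$ congruence. So both main theorems fail for $g=1$.

Next, let $\Theta$ be the theta series of degree $7$ of the lattice $E_8$, and let $p\ge11$. B\"ocherer and Nagaoka \cite{BN} show that $\DD(\Theta)$ is congruent to a Siegel modular form of weight $4+(p+1)$. This form clearly has a $U(p)$ congruence. It is nonzero modulo $p$, because $E_7$ has determinant $2$ and admits $2^{13}\cdot3^5\cdot5^2\cdot7$ embeddings into $E_8$. Thus Theorem~\ref{thm:main}, which covers $k\le p+2$ in degree $7$, does not extend to $k=p+5$.

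Finally, consider Igusa's cusp form $\chi_{10}$ of degree $2$ and weight $10$. It is the Saito-Kurokawa lift of the eigenform of weight $18$, whose eigenvalue $a_{11}=-753618228$ is divisible by $11$. By \S\S4--6 of \cite{EZ}, there are integers $c(i)$ with $c(3)=1$ such that
\[
c(\chi_{10};T)=\sum_{d\,\mid\,T}d^9\,c\Big(\frac{\det(2T)}{d^2}\Big)
\qquad\text{and}\qquad
c(121\,i)\equiv a_{11}\,c(i)\pmod{11}.
\]
Hence $c(\chi_{10};T)\equiv0\pmod{11}$ whenever $11^2\mid\det(2T)$, although $\DD(\chi_{10})\not\equiv0\pmod{11}$. Theorem~\ref{thm:valuations} therefore does not extend to degree $2$.

\begin{thebibliography}{99}

\bibitem{BLZ}
L.~Berger, H.~Li, and H.~J. Zhu.
Construction of some families of $2$-dimensional crystalline representations.
{\em Math. Ann.}, {\bf 329}:365--377, 2004.

\bibitem{BD}
S.~B\"ocherer and S.~Das.
On Fourier coefficients of elliptic modular forms mod $\ell$ with applications to Siegel modular forms.
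arXiv:2001.11700.

\bibitem{BN}
S.~B\"ocherer and S.~Nagaoka.
On mod $p$ properties of Siegel modular forms.
{\em Math. Ann.}, {\bf 338}:421--433, 2007.

\bibitem{Ca86}
H.~Carayol.
Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert.
{\em Ann. Sci. \'Ecole Norm. Sup.}, {\bf 19}:409--468, 1986.

\bibitem{Ca94}
H.~Carayol.
Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet.
{\em Contemp. Math.}, {\bf 165}:213--237, 1994.

\bibitem{CL}
G.~Chenevier and J.~Lannes.
{\em Automorphic forms and even unimodular lattices}.
Springer, 2019.

\bibitem{CCR}
D.~Choi, Y.~Choie, and O.~Richter.
Congruences for Siegel modular forms.
{\em Ann. Inst. Fourier}, {\bf 61}:1455--1466, 2011.

\bibitem{DDT}
H.~Darmon, F.~Diamond, and R.~Taylor.
Fermat's last theorem.
In {\em Current developments in mathematics, 1995}, pages 1--154. International Press.

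\bibitem{DR}
M.~Dewar and O.~Richter.
Ramanujan congruences for Siegel modular forms.
arXiv:0910.0787.

\bibitem{Ed}
B.~Edixhoven.
The weight in Serre's conjectures on modular forms.
{\em Invent. Math.}, {\bf 109}:563--594, 1992.

\bibitem{EZ}
M.~Eichler and D.~Zagier.
{\em The theory of Jacobi forms}.
Birkh\"auser, 1985.

\bibitem{FL}
J.-M. Fontaine and G.~Laffaille.
Construction de repr\'esentations $p$-adiques.
{\em Ann. Sci. \'Ecole Norm. Sup.}, {\bf 15}:547--608, 1982.

\bibitem{Fr}
E.~Freitag.
{\em Siegelsche Modulfunktionen}.
Springer, 1983.

\bibitem{Gee}
T.~Gee.
Modularity lifting theorems.
arXiv:2202.05818.

\bibitem{HD}
C.~Halleck-Dub\'e.
The weighted fundamental lemma for non-split groups.
arXiv:2611.26750.

\bibitem{HH90}
M.~Hochster and C.~Huneke.
Tight closure, invariant theory, and the Brian\c{c}on-Skoda theorem.
{\em J. Amer. Math. Soc.}, {\bf 3}:31--116, 1990.

\bibitem{HH94}
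M.~Hochster and C.~Huneke.
$F$-regularity, test elements, and smooth base change.
{\em Trans. Amer. Math. Soc.}, {\bf 346}:1--62, 1994.

\bibitem{Jo}
N.~Jochnowitz.
A study of the local components of the Hecke algebra mod $l$.
{\em Trans. Amer. Math. Soc.}, {\bf 270}:253--267, 1982.

\bibitem{Ka}
N.~Katz.
A result on modular forms in characteristic $p$.
In {\em Modular functions of one variable V}, Lecture Notes in Math. {\bf 601}, pages 53--61. Springer, 1977.

\bibitem{Ki}
M.~Kisin.
Moduli of finite flat group schemes, and modularity.
{\em Ann. of Math.}, {\bf 170}:1085--1180, 2009.

\bibitem{KN}
D.~Kriz and A.~C. Nordentoft.
Horizontal $p$-adic $L$-functions.
arXiv:2310.20678.

\bibitem{Ord}
A positive proportion of primes are ordinary for Ramanujan's discriminant.
Preprint, arXiv:2612.16169.

\bibitem{RR}
M.~Raum and O.~Richter.
The structure of Siegel modular forms modulo $p$ and $U(p)$ congruences.
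arXiv:1312.5590.

\bibitem{Sche}
N.~Scheithauer.
The Weil representation of $\mathrm{SL}_2(\mathbb Z)$ and some applications.
{\em Int. Math. Res. Not.}, {\bf 2009}(8):1488--1545.

\bibitem{Scholl}
A.~Scholl.
Motives for modular forms.
{\em Invent. Math.}, {\bf 100}:419--430, 1990.

\bibitem{Scholze}
P.~Scholze.
On torsion in the cohomology of locally symmetric varieties.
{\em Ann. of Math.}, {\bf 182}:945--1066, 2015.

\bibitem{Se}
J.-P. Serre.
Divisibilit\'e de certaines fonctions arithm\'etiques.
{\em Enseign. Math.}, {\bf 22}:227--260, 1976.

\bibitem{Sh}
J.~Shotton.
The Breuil-M\'ezard conjecture when $l\ne p$.
{\em Duke Math. J.}, {\bf 167}:603--678, 2018.

\bibitem{TW}
R.~Taylor and A.~Wiles.
Ring-theoretic properties of certain Hecke algebras.
{\em Ann. of Math.}, {\bf 141}:553--572, 1995.

\bibitem{TV}
D.~Treumann and A.~Venkatesh.
Functoriality, Smith theory, and the Brauer homomorphism.
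{\em Ann. of Math.}, {\bf 183}:177--228, 2016.

\bibitem{Zi}
C.~Ziegler.
Jacobi forms of higher degree.
{\em Abh. Math. Sem. Univ. Hamburg}, {\bf 59}:191--224, 1989.

\end{thebibliography}

\end{document}
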